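\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\p{\partial}
\def\pb{\bar\partial}
\def\e{\varepsilon}
\def\nn{\mathbf n}
\def\rr{\mathfrak r}
\def\dd{\mathfrak d}
\def\pp{\mathfrak p}
\def\OO{\mathcal O}
\def\Le{|\log\varepsilon|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Stripes and plane waves in trapped two dimensional spin orbit coupled Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the ground states of the two dimensional Gross-Pitaevskii energy with Rashba coupling in a harmonic trap, in the Thomas-Fermi limit, when the spin orbit energy dominates the chemical potential. No symmetry is assumed, and the difference between the interaction strengths need not be small. We prove that ground states are locally striped when the components are immiscible, and are locally plane waves when they are miscible. In every non circular trap the stripes are asymptotically straight, and perpendicular to the long axis. In a circular trap, under a logarithmically stronger condition, rotational symmetry is broken: the stripes form a single family of equidistant curves, without rings, disclinations or grain boundaries. Under this condition we also compute the ground state energy up to a bounded error.
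\end{abstract}

\section{Introduction}
This paper deals with the minimizers $u=(u_1,u_2):\R^2\to\C^2$ of
\begin{equation}\label{E}
E(u)=\int_{\R^2}\frac12|(D-\kappa)u|^2+\frac{V}{2\e^2}|u|^2+\frac{1}{4\e^2}|u|^4+\frac{\delta}{2\e^2}|u_1|^2|u_2|^2
\end{equation}
under the constraint $\int|u|^2=1$. We identify $\R^2$ with $\C$, write $2\p=\p_1-i\p_2$, and set
\[
Du=(2\p u_2,\,-2\pb u_1),\qquad V(x)=x_1^2+\Lambda x_2^2,\quad \Lambda\ge1 .
\]
Up to a constant phase in $u_2$, the Dirac operator $D$ is the Rashba operator $-i\sigma\cdot\nabla$, and $D^2=-\Delta$. The parameter $\kappa>0$ is the strength of the spin orbit coupling and $\e^{-2}$ that of the interaction within each component. The ratio of the inter-component to the intra-component interaction is $1+\delta$. We fix any $\delta>-2$, which is the whole range where the quartic term is positive. The components are immiscible for $\delta>0$.

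We consider the limit
\begin{equation}\label{regime}
\e\to0,\qquad h:=\frac1{\kappa\e}\to0 .
\end{equation}
The first condition is the Thomas-Fermi limit. The second says that the spin orbit energy $\kappa^2$ is large compared with the chemical potential, which is of order $\e^{-2}$.

The kinetic energy vanishes on a full circle of wave vectors. Rings, lattices and patchworks of stripes are thus all natural competitors. We will show that ground states use only one pair of opposite wave vectors near most points, and we will describe how this pair varies across the trap.

\subsection{Physical and mathematical motivation}
Wang, Gao, Jian and Zhai \cite{WGJZ} predicted that a Rashba coupled condensate is a plane wave for $\delta<0$ and a standing wave, or stripe pattern, for $\delta>0$. In a trap, simulations show half vortices, concentric annuli and hexagonal lattices, which give way to stripes when the interaction and the coupling are strong \cite{AM,Hu,SNS}. Trial states for trapped stripes are compared in \cite{OB,SNS}. In particular, it is observed in \cite{SNS} that the envelope of such a state carries kinetic energy only in the direction of the wave vector. The pinning of stripes by a non circular trap is discussed in \cite{pin}.

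Aftalion and Rodiac \cite{AR} took the symmetry breaking seen in \cite{AM} as the motivation for a rigorous study. They assume that $u$ is real and depends on one variable, and replace the trap by an interval. For $\delta\to0$, they show that periodic stripes appear when $\kappa\e/\sqrt\delta>1/\pi$. Their work does not address why a two dimensional minimizer should be one dimensional, and it leaves open the case of fixed $\delta$ and large $\kappa$. Bao and Cai \cite{BC} study trapped ground states for the Raman coupling, where the direction is prescribed by the Hamiltonian. We know of no earlier rigorous description of the pattern formed by the minimizers of \eqref{E} at strong coupling.

Stripes are known to be optimal in several translation invariant models with nonlocal repulsion, see \cite{DR,GS,Re}. Our problem is of a different kind. The bulk energy, of order $\e^{-2}$, does not see the direction of the stripes. This direction is decided at order $\Le$, by the region near the edge of the condensate. Disclinations contribute at the same order, so that they have to be controlled precisely.

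\subsection{Main results}
We set $\alpha=1+\delta/4$ if $\delta>0$ and $\alpha=1+\delta/2$ if $\delta\le0$. The Thomas-Fermi density and its support are
\[
\rho_0=\frac{(\lambda_0-V)_+}{\alpha},\qquad \Omega=\{V<\lambda_0\},\qquad \lambda_0=\Big(\frac{2\alpha\sqrt\Lambda}{\pi}\Big)^{1/2},
\]
so that $\int\rho_0=1$ and $|\Omega|=2\alpha/\lambda_0$. The Thomas-Fermi energy $E_{TF}$ is defined in \eqref{TF}. It equals $\lambda_0/(3\e^2)$ if $\delta\le0$. If $\delta>0$, it equals $(1+O(h^2))\lambda_0/(3\e^2)$ and is given by a one dimensional problem. Errors will be measured by
\[
\rr=1+\sqrt h\,\Le ,
\]
which is $o(\Le)$ in the limit \eqref{regime}. In the three statements below, $u$ is any minimizer of \eqref{E} and limits are taken as in \eqref{regime}.

\begin{theorem}\label{th1}
We have $|u|^2\to\rho_0$ in $L^1(\R^2)$ and
\begin{equation}\label{expansion}
E(u)=E_{TF}+\frac{\Le}{3\lambda_0}+O(\rr).
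\end{equation}
There is a measurable field $\nu:\R^2\to\mathbb S^1$, depending on $u$, such that
\begin{equation}\label{local}
\int_{\R^2}\Big|u\Big(x+\frac y\kappa\Big)-u_x\big(\nu(x)\cdot y\big)\Big|^2dx\to0
\end{equation}
locally uniformly in $y\in\R^2$, where the profile $u_x$ is as follows. Here $\phi,\psi$ are real functions depending on $u$, and all functions on the right are evaluated at $x$.
\begin{itemize}
\item[a)] If $\delta>0$ (stripes), $u_x(s)=\sqrt{\rho_0}\,e^{i\phi}\big(\cos(s+\psi),\,\nu\sin(s+\psi)\big)$.
\item[b)] If $\delta<0$ (plane waves), $u_x(s)=\sqrt{\rho_0/2}\;e^{i(s+\phi)}(1,-i\nu)$.
\item[c)] If $\delta=0$, $u_x(s)=(u_1,u_2)\cos s+(-\bar\nu u_2,\nu u_1)\sin s$.
\end{itemize}
\end{theorem}

The next two results concern the direction $\nu=(\nu_1,\nu_2)$ at the scale of the trap.

\begin{theorem}\label{th2}
If $\Lambda>1$, then
\[
(\Lambda-1)\int_\Omega\nu_2^2\le C\Big(\frac1{\Le}+\sqrt h\Big).
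\]
Hence \eqref{local} holds with $\nu(x)\in\{1,-1\}$. The momentum distribution of $u$, rescaled by $\kappa$, concentrates on the two points $(\pm1,0)$, with equal weights if $\delta>0$.
\end{theorem}

\begin{theorem}\label{th3}
Let $\Lambda=1$ and $\kappa\e\ge\Le^2$. Up to a subsequence, $\nu\otimes\nu\to\nabla\varphi_0\otimes\nabla\varphi_0$ in $L^2(\Omega)$, where
\[
\varphi_0\in C^{1,1}_{\rm loc}(\Omega),\qquad|\nabla\varphi_0|=1,\qquad\int_\Omega\rho_0(\Delta\varphi_0)^2<\infty .
\]
For small $\e$, no minimizer satisfies $u(e^{i\vartheta}x)=\mathcal Uu(x)$ with $\vartheta\notin\pi\mathbb Z$ and $\mathcal U$ a unitary matrix. If $\delta>0$, the density $|u_1|^2$ is not invariant under any such rotation either.
\end{theorem}

The limiting stripes are the level curves of $\varphi_0$. They are equidistant, and none is closed since $\varphi_0$ has no critical point. Radial states and hexagonal lattices are thus excluded.

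Three questions are not settled here. In the exactly circular trap we expect $\varphi_0$ to be affine, but we do not prove it; this seems to require the next term of \eqref{expansion}. We do not control the phases $\phi,\psi$ over long distances, so that sparse dislocations are not ruled out. Finally, the range where $\kappa\e$ is bounded is not treated.

\subsection{Ideas of the proofs}
In Section \ref{aux} we study line fields which almost satisfy $(\nu\cdot\nabla)\nu=0$. We prove that $\dv\dv(\nu\otimes\nu)$ is nonnegative, up to an error smaller than the energy by more than a logarithm. This distribution is close to a Ginzburg-Landau Jacobian, to which the results of Jerrard and Soner \cite{JS} apply, and we show that all the degrees are nonnegative. The test fields are space dependent entropies, in the sense of \cite{DKMO}. The sign of the degrees is the counterpart of the classification of zero energy states in \cite{GMPS,JOP}.

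In Section \ref{red} we remove the bulk energy. For $\delta>0$ the optimal stripe is not a sine wave, and its period depends on the local density. We calibrate the exact one dimensional profile by null Lagrangians, a method used for chiral magnets in \cite{DMSS,Li,MS}. A change of unknown $u\mapsto v$ then reduces $E$ to $\frac12\|(D-K)v\|_2^2$, with $K(x)\approx\kappa$, plus a penalty which forces $|v|^2\approx\rho_0$.

In Section \ref{full} we show that the gradient of such a $v$ has almost rank one, which defines $\nu$. This is a quantitative form of a geometric fact: a solution of $Dv=\kappa v$ of constant length represents a flat surface of constant mean curvature \cite{Fr}, hence a cylinder. The stress tensor gives an equation for $\nu$. It also gives a lower bound for the energy by $\frac18\int(\nu\cdot\nabla\rho_0)^2/\rho_0$, cut off at depth $\e^{2/3}$. Integrating by parts twice and using Section \ref{aux} at every distance from the edge, we bound this below, at leading order, by
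\[
\frac{\Le}{12\alpha}\int_\Omega\nabla^2V(\nu,\nu).
\]
This quantity selects the direction, and it matches the upper bound.

We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. The constants may depend on $\delta$ and $\Lambda$. We set $\xi^\perp=i\xi$ and $\langle a,b\rangle=\sum a_j\bar b_j$.

\section{An auxiliary problem: line fields with little bending}\label{aux}

Let $B_r$ be the disc of radius $r$, and let $M\ge0$ and $\eta,\omega\in(0,1)$. A measurable map $\nu=e^{i\theta}:B_2\to\mathbb S^1$ is called an \emph{$(M,\eta,\omega)$-field} if
\begin{equation}\label{field}
\dv(\nu\otimes\nu)=\beta\nu+\dv e_1+e_2+e_3\quad\text{in }B_2,
\end{equation}
where $\beta$ is real, $e_1$ is matrix valued, and
\[
\|\beta\|_2^2\le M,\qquad\|e_1\|_2+\|e_2\|_{4/3}\le\eta(1+M),\qquad\|e_3\|_2\le\omega .
\]

\begin{proposition}\label{sign}
There are $C,\gamma_0>0$ such that for every $\sigma>0$ there is $\eta_0>0$ with the following property. If $\nu$ is an $(M,\eta,\omega)$-field with $\eta,\omega\le\eta_0$, and if $\zeta\in C_c^\infty(B_1)$ satisfies $\zeta\ge0$ and $\|\zeta\|_{C^3}\le1$, then
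\[
\int\nabla^2\zeta(\nu,\nu)\ge-\frac{\sigma M}{|\log\eta|}-C(\eta^{\gamma_0}+\omega).
\]
\end{proposition}

We use two results of \cite[Theorems 2.1 and 3.1]{JS}. For $q\in H^1(B_{3/2};\C)$, let $Jq=\det\nabla q$ and $G_\eta(q)=\int_{B_{3/2}}|\nabla q|^2+\eta^{-1}(1-|q|^2)^2$.
\begin{itemize}
\item[(J1)] There are $c,\gamma_0>0$ such that $G_\eta(q)\le c|\log\eta|$ implies $|\int\zeta Jq|\le C\eta^{\gamma_0}\|\zeta\|_{C^{0,1}}$ for all $\zeta\in C^{0,1}_c(B_{3/2})$. We may assume $\gamma_0\le1/2$.
\item[(J2)] If $\eta_j\to0$ and $G_{\eta_j}(q_j)\le C|\log\eta_j|$, then a subsequence of $Jq_j$ converges, in the dual norm of $C_c^{0,1}(B_{3/2})$, to a finite sum $\pi\sum d_i\delta_{a_i}$ with $d_i\in\mathbb Z$.
\end{itemize}

\begin{lemma}\label{entropy}
Let $\nu=e^{i\theta}$ be an $(M,\eta,\omega)$-field with $M\le M_0|\log\eta|$, and let $\eta$ be small depending on $M_0$. There is $\hat q\in H^1(B_{3/2};\C)$ with
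\begin{equation}\label{qhat}
\|\hat q-\nu^2\|_2\le\eta^{3/4},\qquad G_\eta(\hat q)\le C(1+M),
\end{equation}
which has the following property. Let $\Phi(x,\theta)\in\R^2$ and $\zeta(x)\in\R$ be smooth and compactly supported in $x\in B_{3/2}$, with $\Phi$ of period $\pi$ in $\theta$. If
\begin{equation}\label{adm}
\p_\theta\Phi=\nabla^\perp\zeta+g(x,\theta)e^{i\theta}
\end{equation}
for a real function $g$, then
\begin{equation}\label{star}
\int(\dv_x\Phi)(x,\theta(x))\,dx=\int\zeta J\hat q+O(\eta^{1/2}+\omega),
\end{equation}
with a constant depending only on the $C^2$ norms of $\Phi$ and $\zeta$.
\end{lemma}

\begin{proof}
Let $q=\nu^2$. In complex notation, $\dv(\nu\otimes\nu)=\p q$. Let $\mathcal C$ be the convolution with $1/(\pi\bar x)$, which inverts $\p$. We extend $e_1,e_2$ by zero and set $\tilde q=q-\mathcal C(\dv e_1+e_2)$. Since $\nabla\mathcal C$ is bounded on $L^2$ and $\mathcal C$ maps $L^{4/3}$ to $L^4$,
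\[
\|\tilde q-q\|_{L^2(B_2)}\le C\eta(1+M)\le\eta^{3/4}.
\]
Moreover $\p\tilde q=\beta\nu+e_3$ in $B_2$, so that $\int_{B_{3/2}}|\nabla\tilde q|^2\lesssim1+M$. Thus $\hat q=\tilde q/\max(1,|\tilde q|)$ satisfies \eqref{qhat}.

Where $\tilde q\ne0$ we write $\tilde q=Re^{2i\tilde\theta}$, $\nn=e^{i\tilde\theta}$ and $\tau=i\nn$. The imaginary part of $\bar\nn\,\p\tilde q$ gives
\begin{equation}\label{bend}
\big|R\,\p_\nn\tilde\theta-\tfrac12\p_\tau R\big|\le|\beta||\tilde q-q|+|e_3| .
\end{equation}
We call a term negligible if it is bounded by $C\int|\tilde q-q|(1+|\nabla\tilde q|+|\beta|)+C\omega$. Such a term is $O(\eta^{1/2}+\omega)$. Note that $|R-1|\le|\tilde q-q|$.

Let $\chi=\chi(R)$ be smooth, supported in $(1/2,2)$ and equal to $1$ near $1$. We integrate the divergence of $\chi(R)\Phi(x,\tilde\theta)$ and get
\[
0=\int\chi\dv_x\Phi+\int\chi\nabla^\perp\zeta\cdot\nabla\tilde\theta+\int\chi g\,\p_\nn\tilde\theta+\int\chi'\,\nabla R\cdot\Phi .
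\]
The last term is negligible. By \eqref{bend}, up to a negligible term, the third one equals
\[
\int\frac{\chi g}{2R}\,\p_\tau R=-\int(R-1)\dv\Big(\frac{\chi g\tau}{2R}\Big).
\]
This is negligible because $\chi g\tau/R$ is a smooth function of $(x,\tilde q)$. The first term differs from the left side of \eqref{star} by a negligible term. Finally $\int\zeta J\hat q=-\int|\hat q|^2\nabla^\perp\zeta\cdot\nabla\tilde\theta$, and $\big||\hat q|^2-\chi\big||\nabla\tilde\theta|\lesssim|R-1||\nabla\tilde q|$. This proves \eqref{star}.
\end{proof}

\begin{lemma}\label{degrees}
Consider a sequence of fields as in Lemma \ref{entropy}, with $M_0$ fixed and $\eta,\omega\to0$, such that $J\hat q\to\pi\sum d_i\delta_{a_i}$ with distinct points $a_i$. Then $d_i\ge0$ for all $i$.
\end{lemma}

\begin{proof}
We use polar coordinates $x=re^{i\varphi}$ centred at $a_i$. We choose $r_0$ so that the disc $\{r\le2r_0\}$ lies in the domain and contains no other $a_j$. Let $\chi(r)$ be smooth and nonincreasing, equal to $1$ on $[0,r_0]$ and to $0$ on $[2r_0,\infty)$. Let $H:\R\to[0,1]$ be smooth, even and zero near $0$, with
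\[
\bar H(r):=\frac1\pi\int_0^\pi H(r\sin s)\,ds\ge\frac34\quad\text{for }r\ge r_0 .
\]
The function $L(x,\theta)=\int_0^{\theta-\varphi}\big(H(r\sin s)-\bar H(r)\big)ds$ is smooth, has period $\pi$ in $\theta$, and vanishes for small $r$. We take $\Phi=-\chi\nabla_x^\perp L$. We have $\p_\theta L=H(x\cdot ie^{i\theta})-\bar H(r)$, and $\nabla_x^\perp H(x\cdot ie^{i\theta})$ is parallel to $e^{i\theta}$. Hence \eqref{adm} holds with $\zeta(r)=-\int_r^\infty\chi\bar H'$. Setting $m=\int_0^\infty|\chi'|\bar H\,dr\ge3/4$, we find $\zeta(0)=-m$ and
\[
\dv_x\Phi=\frac{|\chi'|}{r}\big(H(x\cdot ie^{i\theta})-\bar H\big)\le\frac{|\chi'|}{r}(1-\bar H).
\]
In the limit, \eqref{star} yields $-\pi d_im\le2\pi(1-m)$. Thus $d_i\ge-2/3$, and $d_i$ is an integer.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sign}]
The integral is at least $-\pi$, so we may assume $M\le(\pi/\sigma)|\log\eta|$. The field $\Phi=(e^{i\theta}\cdot\nabla\zeta)e^{i\theta}$ satisfies \eqref{adm}, and therefore
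\[
\int\nabla^2\zeta(\nu,\nu)=\int\zeta J\hat q+O(\eta^{1/2}+\omega).
\]
By \eqref{qhat} and (J1), there is $c'>0$ such that the result holds when $M\le c'|\log\eta|$. In the remaining case it is enough to show that $\int\zeta J\hat q\ge-\sigma c'$ if $\eta_0$ is small. If this failed along a sequence with $\eta,\omega\to0$, then (J2) would give a limit with a negative degree, against Lemma \ref{degrees}.
\end{proof}

\section{Reduction of the energy}\label{red}

\subsection{The one dimensional profile and its calibration}
In this subsection $\delta>0$. For $r=r_1+ir_2$ and $t\in\R$ we set $n=|r|^2$ and
\[
W(r,t)=\frac{n^2}4+\frac\delta2r_1^2r_2^2-\frac t2n=\frac\alpha4n^2-\frac\delta{16}\re r^4-\frac t2n,\qquad F_0(r)=\frac\delta{64}\im r^4 .
\]
The energy density of a real profile $Z=Z_1+iZ_2$ of one variable is, after scaling, $\frac12|Z'-iZ|^2+W(Z,t)$. This is the functional of \cite{AR}, with $t$ as chemical potential.

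\begin{lemma}\label{orbit}
For $|t|\le t_0$ small, there are smooth functions $k(t)=1+O(t^2)$ and
\[
z(\theta,t)=\sum_{m\in\mathbb Z}z_m(t)e^{i(1+4m)\theta}=\alpha^{-1/2}e^{i\theta}+O(t),\qquad z_m\in\R,
\]
such that, for $t>0$, the function $Z(y)=\sqrt t\,z(k(t)y,t)$ satisfies
\begin{equation}\label{ode}
-Z''+2iZ'+Z+\nabla W(Z,t)=0,\qquad\oint(iZ-Z')\cdot Z'\,dy=0 .
\end{equation}
Moreover $t^{-5/2}\big(iZ-Z'-\nabla F_0(Z)\big)$ is smooth in $(\theta,t)$ up to $t=0$.
\end{lemma}

\begin{proof}
Let $\mathcal N_m$ be the coefficient of $e^{i(1+4m)\theta}$ in $\alpha|z|^2z-\frac\delta4\bar z^3-z$. Then \eqref{ode} reads
\[
(k(1+4m)-1)^2z_m+t\mathcal N_m=0,\qquad\sum_m(k(1+4m)-1)(1+4m)z_m^2=0 .
\]
We write $z_m=tz_m^\sharp$ for $m\ne0$. The second equation gives $k=1+t^2k^\sharp$, with $k^\sharp$ smooth in $(t,z_0,z^\sharp)\in\R\times\R\times H^2$. After division by $t$, the first equation becomes, at $t=0$,
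\[
\alpha z_0^3=z_0,\qquad16z^\sharp_{-1}=\tfrac\delta4z_0^3,\qquad16m^2z^\sharp_m=0\quad(m\ne0,-1).
\]
The solution with $z_0=\alpha^{-1/2}$ is nondegenerate, so the implicit function theorem applies. Smoothness in $\theta$ follows from the equation. Lastly $iz-k\p_\theta z=\frac{\delta}{16}it\bar z^3+O(t^2)$, while $\nabla F_0=\frac\delta{16}i\bar r^3$.
\end{proof}

The orbit $\Gamma_t$ of $Z$ is close to a circle and has the symmetries of the square. We denote by $e_*(t)$ the mean energy density of $Z$. We let $N$ be the value of $n$ at the point of $\Gamma_t$ with the same argument as $r$, and $\dd=|n-N|$. For $t\le0$ we redefine $k=1$ and set $e_*=N=0$.

We write $\OO_p$ for any function of $r\in[0,\infty)^2$ and $t\le t_0$ which vanishes for $t\le0$ and equals $t^pf(r/\sqrt t,t)$ for $t>0$. Here $f$ is smooth up to $t=0$ and up to the axes, and is supported in $\{1/2\le\alpha|\cdot|^2\le2\}$.

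\begin{lemma}\label{calib}
There are functions
\[
F=F_0+r_1r_2\OO_2,\quad A_i=r_i^4\Big(\frac\delta{32}+\OO_1\Big),\quad G=r_1^2r_2^2\OO_0,\quad\Psi_i=r_i(1+\OO_1)
\]
with the following properties. Let $\Psi'=(\p_j\Psi_i)$ and
\begin{gather*}
P=r^\perp-\nabla F,\qquad R=W+\frac{|r|^2-|P|^2}2,\\
S_{ij}=\frac{\p_jA_i}{r_i},\qquad\xi_i=\p_iF-\frac F{r_i}+(SP)_i .
\end{gather*}
If $m=n+t_+$ is small enough, then
\begin{itemize}
\item[i)] $R-e_*\asymp\dd^2+t_-n$ and $\big||\Psi|^2-t_+/\alpha\big|\asymp\dd$;
\item[ii)] $\big(S-\frac\delta8\diag(r_1^2,r_2^2)\big)_{ij}=O(t_+r_ir_j)$ and $\big(\Psi'-\diag(\Psi_1/r_1,\Psi_2/r_2)\big)_{ij}=O(r_ir_j)$;
\item[iii)] $|\xi_i|\lesssim m\,r_i\dd$, \ $|\p_tF+P\cdot\nabla G|\lesssim t_+\dd$ \ and \ $|\Psi'P-k\Psi^\perp|\lesssim\sqrt m\,\dd$.
\end{itemize}
Besides, $e_*(t)=-t_+^2/(4\alpha)+O(t_+^3)$.
\end{lemma}

\begin{proof}
\emph{The function $F$.} By Lemma \ref{orbit}, there is $F=F_0+F_1$, with $F_1=\OO_3$ defined in the whole plane, such that $\nabla F=iZ-Z'$ on $\Gamma_t$. By averaging we make $F$ odd under the four reflections of the square. We have $P=Z'$ on $\Gamma_t$ and $\curl P=2$. Hence $\nabla|P|^2/2=Z''-2iZ'$ on $\Gamma_t$, and $\nabla R=0$ there by \eqref{ode}. Along the orbit $R=\frac12|Z'-iZ|^2+W+F(Z)'$, so $R=e_*$ on $\Gamma_t$. Since $r^\perp\cdot\nabla F_0=\frac\delta{16}\re r^4$,
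\[
R=\frac\alpha4n^2-\frac t2n-\frac{\delta^2}{512}n^3+\OO_3 .
\]
On a half line from the origin, $\p_n^2R=\alpha/2+O(m)$. This gives the first part of i) and the expansion of $e_*$.

The other factors $\OO_p$ are first defined on the quarter of $\Gamma_t$ which lies in the quadrant. We then extend them as constants along half lines from the origin, and multiply by a radial cutoff in $r/\sqrt t$. The curve $\Gamma_t$ meets the axes at right angles. So if a factor is stationary along $\Gamma_t$ at the endpoint where $r_j=0$, the derivative $\p_j$ of its extension vanishes on $\{r_j=0\}$.

\emph{The functions $A_i$.} For the choice $A_i=\frac\delta{32}r_i^4$, the terms of degree four in $r_i\xi_i$ cancel and
\[
r_i\xi_i=r_i\p_iF_1-F_1-\tfrac\delta8r_i^3\p_iF .
\]
As $F_1$ is odd in $r_i$, this is $t^{3/2}r_i^3$ times a smooth function on $\Gamma_t$. We integrate it with respect to $y$, starting from the endpoint where $r_i=0$, and subtract the result from $A_i$. The correction has the form $r_i^4\OO_1$, and now $\xi_i=0$ on $\Gamma_t$. The integrand vanishes at the other endpoint, since $F$ is odd in both variables. Hence the factor $\OO_1$ is stationary there, which gives the estimate of $S$ in ii).

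\emph{The function $G$.} The function $\p_tF=\OO_2$ vanishes on the axes, and is odd under the exchange of $r_1$ and $r_2$. Its primitive with respect to $y$, started on one axis, thus vanishes to second order at both endpoints. We take for $G$ the opposite of this primitive.

\emph{The map $\Psi$.} We impose $\Psi(\sqrt t\,z(\theta,t),t)=\sqrt{t/\alpha}\,e^{i\theta}$. By symmetry the ratios $\Psi_i/r_i=1+O(t)$ are smooth on $\Gamma_t$ and stationary at both endpoints. This completes ii). It also completes i), since $\p_n|\Psi|^2=1+O(t_+)$ on half lines.

Finally, the three functions in iii) vanish on $\Gamma_t$, and they have the respective forms
\[
r_i^2\big(-\tfrac\delta8\p_iF_0+\OO_{3/2}\big),\qquad\OO_2,\qquad-\nabla F_0+(1-k)r^\perp+\OO_{3/2}.
\]
For $t>0$ we get iii) by integrating along half lines, starting from $\Gamma_t$. For $t\le0$ it is immediate.
\end{proof}

\subsection{The reduced energy}
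We return to any $\delta>-2$. For $\delta\le0$ we set $k=1$ and $e_*(t)=-t_+^2/(4\alpha)$. For $\lambda\in I=[\lambda_0/2,2\lambda_0]$, let
\[
\mu=\lambda-V,\qquad\rho=\mu_+/\alpha,\qquad\Omega_\lambda=\{\mu>0\},\qquad K=\kappa\,k(h^2\mu).
\]
Then $|K-\kappa|+|\nabla K|\lesssim\kappa h^4$. We define
\begin{equation}\label{TF}
\mathcal T(\lambda)=\frac\lambda{2\e^2}+\frac1{\e^2h^4}\int e_*(h^2\mu),\qquad E_{TF}=\max_I\mathcal T=\mathcal T(\lambda_*).
\end{equation}
Up to $O(h^2)$, $\e^2\mathcal T$ equals $\lambda/2-\int\mu_+^2/(4\alpha)$, which has a nondegenerate maximum at $\lambda_0$. Hence $\lambda_*=\lambda_0+O(h)$. The penalty is
\[
\mathcal P(v)=\frac1{\e^2}\int(|v|^2-\rho)^2+\mu_-|v|^2+Q(v),
\]
where
\[
Q(v)=\frac1{\kappa^2}\sum_i|\im(\bar v_i\nabla v_i)|^2\ \text{ if }\delta>0,\qquad Q(v)=|\delta|(|v_1|^2-|v_2|^2)^2\ \text{ if }\delta\le0 .
\]

\begin{proposition}\label{normal}
Let $\lambda\in I$, $C_0>0$ and let $h$ be small. There is a bijection $u\mapsto v$ of $H^1\cap L^\infty$, acting pointwise and depending continuously on $\lambda$, with $v=u$ outside $\Omega_\lambda$ and
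\begin{equation}\label{close}
|v-u|\lesssim h^2|u|,\qquad|\nabla(v-u)|\lesssim h^2(|\nabla u|+1).
\end{equation}
If $\int|u|^2=1$ and $|u|^2\le C_0/h$, then
\begin{align}
E(u)-\mathcal T(\lambda)&\ge\tfrac12(1-C\sqrt h)\|(D-K)v\|_2^2+c\,\mathcal P(v)-C,\label{low}\\
E(u)-\mathcal T(\lambda)&\le\tfrac12(1+C\sqrt h)\|(D-K)v\|_2^2+C\,\mathcal P(v)+C.\label{up}
\end{align}
\end{proposition}

\begin{proof}
If $\delta\le0$, we take $v=u$ and complete the square, using
\[
|u|^4+2\delta|u_1u_2|^2=\alpha|u|^4+\tfrac{|\delta|}2(|u_1|^2-|u_2|^2)^2 .
\]
Let $\delta>0$. We set $U(y)=hu(y/\kappa)$, $t(y)=h^2\mu(y/\kappa)$ and $r_i=|U_i|$. Then $n+t_+\lesssim h$ and
\begin{equation}\label{scaled}
E(u)-\mathcal T(\lambda)=\frac1{h^2}\int\Big(\frac12|(D-1)U|^2+W(r,t)-e_*(t)\Big)dy .
\end{equation}
The set $\{t>0\}$ has area $O(\kappa^2)$. On it, $t+\kappa|\nabla t|+\kappa^2|\nabla^2t|\lesssim h^2$.

\emph{Step 1: a pointwise identity.} We write $U_1=r_1e^{-i\beta_1}$, $U_2=r_2e^{i\beta_2}$, and use the frame $\nn=e^{i(\beta_1+\beta_2)}$, $\tau=i\nn$. Let
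\[
a_i=\p_\nn r_i,\qquad b_i=r_i\p_\tau\beta_i,\qquad c_i=\p_\tau r_i,\qquad d_i=r_i\p_\nn\beta_i .
\]
On $\{U_i=0\}$, where $\nabla U_i=0$ a.e., we take $\beta_i$ and these four quantities to be zero. Since $2\p=\bar\nn(\p_\nn-i\p_\tau)$, for any real $k$ we have
\begin{equation}\label{dirac}
|(D-k)U|^2=|a+b-kr^\perp|^2+|c-d|^2 .
\end{equation}
Moreover
\begin{align*}
\dv(F\nn)&=\nabla F\cdot a+\sum_i\frac F{r_i}b_i+\p_tF\,\p_\nn t,\\
\sum_i\curl(A_i\nabla\beta_i)&=b\cdot Sa-d\cdot Sc+\sum_i\frac{\p_tA_i}{r_i}(b_i\p_\nn t-d_i\p_\tau t).
\end{align*}
The zeros of $U_i$ produce no singular terms. Indeed $r_1r_2\nn=\bar U_1U_2$, and $A_i\,d\beta_i$ is the pullback by $(U,t)$ of a form with $C^1$ coefficients. Both left sides thus have zero integral, and so has $\dv(G\,\p_\nn t\,\nn)$.

Let $X=a+b-P$ and $Y=c-d$. Substituting $a=X+P-b$ and $c=Y+d$, we obtain
\begin{multline}\label{identity}
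\frac12|(D-1)U|^2+W+\dv\big((F+G\,\p_\nn t)\nn\big)-\sum_i\curl(A_i\nabla\beta_i)\\
=\frac{|X|^2+|Y|^2}2+b\cdot Sb+d\cdot Sd+R-b\cdot SX+d\cdot SY-b\cdot\xi+\mathcal R,
\end{multline}
where
\begin{multline*}
\mathcal R=\p_\nn t\,\big(\p_tF+P\cdot\nabla G+(X-b)\cdot\nabla G+\p_tG\,\p_\nn t\big)\\
+G\dv(\p_\nn t\,\nn)-\sum_i\frac{\p_tA_i}{r_i}(b_i\p_\nn t-d_i\p_\tau t).
\end{multline*}

\emph{Step 2: the error terms.} We set $\Xi^2=|X|^2+|Y|^2$ and
\[
j^2=\sum_ir_i^2(b_i^2+d_i^2)=\sum_i|\im(\bar U_i\nabla U_i)|^2 .
\]
By Lemma \ref{calib}, $b\cdot Sb+d\cdot Sd\asymp j^2$ and
\[
|b\cdot SX|+|d\cdot SY|+|b\cdot\xi|\lesssim\sqrt h\,(\Xi^2+j^2+\dd^2).
\]
The term $\mathcal R$ is supported in $\{t>0\}$. The functions $\p_iG$, $G/r_i$ and $\p_tA_i/r_i$ are $O(tr_i)$, so that
\[
|\mathcal R|\lesssim t|\nabla t|(\dd+\Xi+j)+t|\nabla t|^2+t^2|\nabla^2t|\lesssim h(\Xi^2+j^2+\dd^2)+h^6\kappa^{-2}.
\]
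Thus, after subtracting $e_*$, the right side of \eqref{identity} is the sum of $\frac12(1+O(\sqrt h))\Xi^2$, of a term comparable to $j^2+\dd^2+t_-n$, and of a term whose integral is $O(h^6)$.

\emph{Step 3: the new unknown.} Let $\tilde U_i=\Psi_i(r,t)U_i/r_i$ and $v(x)=\tilde U(\kappa x)/h$. Since $\Psi'=\mathrm{Id}+O(t_+)$ and $\p_t\Psi=O(\sqrt{t_+})$, this is a bijection and \eqref{close} holds. The frame of $\tilde U$ is again $(\nn,\tau)$. Let $B=\diag(\Psi_i/r_i)-\Psi'$. For $\tilde U$, the two vectors in \eqref{dirac} are
\[
\Psi'X+Bb+(\Psi'P-k\Psi^\perp)+\p_t\Psi\,\p_\nn t\quad\text{and}\quad\Psi'Y-Bd+\p_t\Psi\,\p_\tau t .
\]
Lemma \ref{calib} then gives
\[
\big||(D-k)\tilde U|^2-\Xi^2\big|\lesssim\sqrt h\,(\Xi^2+j^2+\dd^2)+h^{-1/2}t_+|\nabla t|^2 ,
\]
and the last term has integral $O(h^5)$. Finally $h^{-2}\int(j^2+\dd^2+t_-n)\,dy\asymp\mathcal P(v)$ by Lemma \ref{calib} i). Inserting these estimates in \eqref{scaled} proves \eqref{low} and \eqref{up}.
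\end{proof}

\section{The full energy}\label{full}

\subsection{First properties of minimizers}
For $\xi\in\C$ we set $\gamma(\xi)u=(\bar\xi u_2,-\xi u_1)$. This matrix is skew-Hermitian and $\gamma(\xi)^2=-|\xi|^2$. We have $D=\gamma_1\p_1+\gamma_2\p_2$ with $\gamma_1=\gamma(1)$ and $\gamma_2=\gamma(i)$. We also write $\ell=\e^{2/3}$ for the width of the boundary layer.

\begin{proposition}\label{sup}
Minimizers exist, and they satisfy $|u|^2\le C_0/h$ for $\e,h\le1$.
\end{proposition}

\begin{proof}
Existence follows from the direct method, since $V$ is confining and the quartic term is positive. Minimizers are smooth and solve
\[
\e^2\big((D-\kappa)^2u\big)_i+\big(V+|u|^2+\delta|u_{3-i}|^2\big)u_i=\lambda_uu_i .
\]
A fixed envelope times $(\cos\kappa x_1,\sin\kappa x_1)$ has energy $O(\e^{-2})$. Testing the equation with $u$ thus gives $\lambda_u\le4\e^2E(u)\le C$. We next test it with $\chi^4u$, where $\chi$ is a cutoff at scale $\e$ around a point $x$. Since
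\[
\re\langle(D-\kappa)u,(D-\kappa)(\chi^4u)\rangle=|(D-\kappa)(\chi^2u)|^2-|\nabla\chi^2|^2|u|^2,
\]
we get $\int\chi^4|u|^4\lesssim\int\chi^2|u|^2$, and so $\int_{B(x,\e)}|u|^4\lesssim\e^2$. The equation also gives $-\Delta|u|^2\le C\kappa^2|u|^2$. By the mean value inequality for subsolutions,
\[
|u(x)|^4\lesssim\kappa^2\int_{B(x,1/\kappa)}|u|^4\lesssim\kappa^2\e^2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{upper}
The quantity $\mathcal X:=\min E-E_{TF}-\Le/(3\lambda_0)$ satisfies $\mathcal X\le C\rr$.
\end{proposition}

\begin{proof}
Let $\lambda\in I$. If $\delta\le0$, we set $\Theta=e^{i\kappa x_1}(1,-i)/\sqrt2$. If $\delta>0$, the restriction of $K/\kappa$ to $\Omega_\lambda$ extends to a fixed larger disc as a function equal to $1+O(h^4)$ in every $C^m$ norm. The method of characteristics, started from $\{x_1=0\}$, gives a solution of $|\nabla\varphi|=K/\kappa$ in $\Omega_\lambda$, with $\varphi=x_1+O(h^4)$ in $C^2$. We set
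\[
\Theta=\Big(\cos\kappa\varphi,\ \frac{\nabla\varphi}{|\nabla\varphi|}\sin\kappa\varphi\Big).
\]
In both cases $|\Theta|=1$, $(D-K)\Theta=O(h^4)$ and $|\xi\cdot\nabla\Theta|=\kappa|\xi_1|+O(\kappa h^4|\xi|)$ in $\Omega_\lambda$.

Let $\chi_0:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. We take
\[
A=\sqrt\rho\,\chi_0(\rho/\ell),\qquad v=A\Theta+\frac1{2\kappa}\gamma(\nabla A)\Theta .
\]
The second term removes the transverse kinetic energy. Indeed, for constant $\xi$ we have $D\gamma(\xi)+\gamma(\xi)D=-2\xi\cdot\nabla$, so that
\[
(D-K)v=-\frac1\kappa\nabla A\cdot\nabla\Theta+O\Big(h^4(A+|\nabla A|)+\frac{|\nabla^2A|}\kappa\Big).
\]
We have $|\nabla^mA|\lesssim\rho^{1/2-m}1_{\{\rho>\ell\}}$ and $\kappa\ell\ge1$. An integration by parts gives
\[
\int_{\{\rho>\ell\}}\frac{(\p_1\rho)^2}{\rho}=\frac2\alpha\int_{\{\rho>\ell\}}\log\frac\rho\ell=\frac{4|\Omega_\lambda|}{3\alpha}\Le+O(1).
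\]
Therefore
\[
\frac12\|(D-K)v\|_2^2\le\frac12\int(\p_1A)^2+C\rr\le\frac{|\Omega_\lambda|}{6\alpha}\Le+C\rr .
\]
The same bounds show that $|v|^2=A^2+O(1/\kappa)$ and $Q(v)=O(\kappa^{-2})$. Also $\int(A^2-\rho)^2\lesssim\ell^3=\e^2$. Hence $\mathcal P(v)\le C$.

Let $u_\lambda$ correspond to $v$ in Proposition \ref{normal}. It is bounded, and its mass is continuous in $\lambda$ and equals $\int\rho+O(h^2+\e)$. This mass is $1$ for some $\lambda=\lambda_0+O(h^2+\e)$. We conclude by \eqref{up}, since $\mathcal T(\lambda)\le E_{TF}$ and $|\Omega|/(6\alpha)=1/(3\lambda_0)$.
\end{proof}

\subsection{The direction field}
From now on $u$ is a minimizer, $\lambda=\lambda_*$, and $v$ is given by Proposition \ref{normal}. By \eqref{low} and the last two Propositions,
\begin{equation}\label{apriori}
\frac12\|(D-K)v\|_2^2+c\,\mathcal P(v)\le\frac{\Le}{3\lambda_0}+\mathcal X+C\rr\lesssim\Le .
\end{equation}

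We first remove the high frequencies. Let $\Pi$ be the Fourier multiplier with symbol $\varpi(|\xi|/\kappa)$, where $0\le\varpi\le1$ is smooth, equal to $1$ on $[0,4]$ and to $0$ on $[5,\infty)$. We set
\[
f=\Pi v,\qquad w=(D-K)f,\qquad n=|f|^2 .
\]
The commutator $[\Pi,K]$ has norm $\lesssim\|\nabla K\|_\infty/\kappa\lesssim h^4$ on $L^2$, so $\|w\|_2\le\|(D-K)v\|_2+Ch^4$. The frequencies of $v-f$ exceed $4\kappa$ while $K\le2\kappa$. Hence
\begin{equation}\label{high}
\kappa\|v-f\|_2+\|\nabla(v-f)\|_2\lesssim\|(D-K)(v-f)\|_2\lesssim\Le^{1/2}.
\end{equation}
By Proposition \ref{sup},
\begin{equation}\label{supf}
|v|+|f|+\kappa^{-1}(|\nabla f|+|w|)\lesssim h^{-1/2}.
\end{equation}
Thus $\|n-|v|^2\|_2^2\lesssim\e^2h\Le$, and \eqref{apriori} gives
\begin{equation}\label{apriori2}
\frac12\|w\|_2^2+\frac c{\e^2}\|n-\rho\|_2^2\le\frac{\Le}{3\lambda_0}+\mathcal X+C\rr .
\end{equation}

We consider the nonnegative matrix $T_{jk}=K^{-2}\re\langle\p_jf,\p_kf\rangle$. We define $\nu(x)$ as a unit eigenvector for its largest eigenvalue, chosen measurably.

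\begin{proposition}\label{rank}
There are a matrix field $e$ and a vector field $e'$ such that
\begin{equation}\label{stress}
\dv(T-e)=-\frac2K\re\langle w,\nabla f\rangle+e',
\end{equation}
and such that $\pp:=|T-\rho\,\nu\otimes\nu|+|e|+|n-\rho|$ satisfies
\[
\|\pp\|_2\lesssim\mathfrak a:=\|n-\rho\|_2+\e\sqrt\rr,\qquad|e'|\lesssim h^4(\rho+\pp).
\]
\end{proposition}

\begin{proof}
By \eqref{supf} and $\|w\|_2^2\lesssim\Le$,
\begin{equation}\label{prod}
\big\||w|(\kappa|f|+|\nabla f|+|w|)\big\|_2\lesssim\kappa^2\mathfrak a .
\end{equation}
The frequencies of $n$ are at most $10\kappa$. If $\Pi'$ has symbol $\varpi(|\xi|/3\kappa)$, then $\nabla n=\nabla\Pi'(n-\rho)+\Pi'\nabla\rho$. Hence $\|\nabla n\|_2\lesssim\kappa\mathfrak a$.

Let $\tilde f=(f_1,\bar f_2)$, $p=2\p\tilde f$ and $p'=2\pb\tilde f$. The equation $Df=Kf+w$ says that $p'=K(-f_2,\bar f_1)+O(|w|)$. Consequently
\[
\langle p',\tilde f\rangle=O(|w||f|),\qquad\langle p,\tilde f\rangle=2\p n+O(|w||f|),\qquad\det(p,p')=K\langle p,\tilde f\rangle+O(|w||\nabla f|).
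\]
We also have $|p|^2-|p'|^2=2\pb\langle p,\tilde f\rangle-2\p\langle p',\tilde f\rangle$, and both brackets have frequencies at most $10\kappa$. It follows that
\[
\big\||p|^2-|p'|^2\big\|_2+\|\det(p,p')\|_2+\big\||p'|^2-K^2n\big\|_2\lesssim\kappa^2\mathfrak a .
\]
Now $K^2\tr T=\frac12(|p|^2+|p'|^2)$ and $K^2(T_{11}-T_{22}+2iT_{12})=\langle p',p\rangle$. By Lagrange's identity,
\[
4K^4\det T=\tfrac14(|p|^2-|p'|^2)^2+|\det(p,p')|^2 .
\]
Thus $\|\tr T-n\|_2+\|\sqrt{\det T}\|_2\lesssim\mathfrak a$. The smallest eigenvalue of $T$ is at most $\sqrt{\det T}$, so $\|T-\rho\,\nu\otimes\nu\|_2\lesssim\mathfrak a$.

For \eqref{stress}, summing over $j$, we use
\begin{align*}
\p_j(K^2T_{jk})&=\tfrac12\p_k|\nabla f|^2-\re\langle D(Kf+w),\p_kf\rangle,\\
\re\langle Dw,\p_kf\rangle&=\p_j\re\langle\gamma_jw,\p_kf\rangle+\re\langle w,\p_k(Kf+w)\rangle .
\end{align*}
We define $e$ by
\[
K^2e=\tfrac12\big(|\nabla f|^2-K^2n-|w|^2\big)\mathrm{Id}-\big(\re\langle\gamma_jw,\p_kf\rangle\big)_{jk}.
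\]
Since $|w|\lesssim|\nabla f|+\kappa|f|$, we have $|e|\lesssim n+\tr T$ and
\[
\dv\big(K^2(T-e)\big)=-2K\re\langle w,\nabla f\rangle+O\big(\kappa|\nabla K|(n+\tr T)\big).
\]
This gives \eqref{stress} and the bound on $e'$. The bound $\|e\|_2\lesssim\mathfrak a$ follows from \eqref{prod} and the estimate of $\tr T-n$.
\end{proof}

\begin{proposition}\label{hardy}
There is $g\in L^2$ such that $\mathcal E:=\|g\|_2^2+\e^{-2}\|\pp\|_2^2$ satisfies
\begin{equation}\label{H}
c\,\mathcal E+\frac18\int_{\{\rho>\ell\}}\frac{(\nu\cdot\nabla\rho)^2}\rho\le\frac{\Le}{3\lambda_0}+\mathcal X+C\rr .
\end{equation}
Moreover, in $\{\rho>\ell\}$ the field $\nu$ solves the equation in \eqref{field}, with
\begin{equation}\label{errors}
|\beta|\le\frac{2|g|}{\sqrt\rho},\qquad|e_1|\le\frac\pp\rho,\qquad|e_2|\lesssim\frac{|g|\sqrt\pp}\rho+\frac\pp{\rho^2},\qquad|e_3|\lesssim h^4 .
\end{equation}
\end{proposition}

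\begin{proof}
We take
\[
Z=-\frac12\min\Big(\frac1\rho,\frac\rho{\ell^2}\Big)\nabla\rho,\qquad g=w-\frac1KZ\cdot\nabla f .
\]
The field $Z$ is Lipschitz and supported in $\overline{\Omega_\lambda}$, where $|\nabla Z|+|Z|^2\lesssim\max(\rho,\ell)^{-2}$. This bound has $L^2(\Omega_\lambda)$ norm $O(\ell^{-3/2})=O(1/\e)$. We expand $|g|^2$ and use \eqref{stress}:
\begin{align*}
\|w\|_2^2-\|g\|_2^2&=\int\nabla Z:(T-e)-T(Z,Z)+Z\cdot e'\\
&=\int\rho\,(\nabla Z-Z\otimes Z)(\nu,\nu)+O\Big(1+\frac{\|\pp\|_2}\e\Big).
\end{align*}
The region $\{\rho\le\ell\}$ contributes $O(1)$ to the last integral. In $\{\rho>\ell\}$ the integrand is $(\nu\cdot\nabla\rho)^2/(4\rho)-\frac12\nabla^2\rho(\nu,\nu)$. With \eqref{apriori2} and Proposition \ref{rank}, this proves \eqref{H}.

Let $b=-\frac2K\re\langle g,\nabla f\rangle$. In $\{\rho>\ell\}$, the right side of \eqref{stress} is $b+T\nabla\rho/\rho+e'$. Thus
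\[
\dv\Big(\frac{T-e}\rho\Big)=\frac{b+e'}\rho+O\Big(\frac\pp{\rho^2}\Big).
\]
For every vector $\xi$ we have $|b\cdot\xi|\le2|g|\,T(\xi,\xi)^{1/2}$. Hence $|b\cdot\nu|\le2|g|(\sqrt\rho+\sqrt\pp)$ and $|b\cdot\nu^\perp|\le2|g|\sqrt\pp$. We can therefore write $b=\rho\beta\nu+O(|g|\sqrt\pp)$ with $|\beta|\le2|g|/\sqrt\rho$. We conclude by taking $e_1=\nu\otimes\nu-(T-e)/\rho$.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{lower}
We have $|\mathcal X|+\mathcal E+(\Lambda-1)\Le\int_\Omega\nu_2^2\lesssim\rr$.
\end{proposition}

\begin{proof}
In $\Omega_\lambda$, $\rho$ is comparable to the distance to the boundary. We take a Whitney covering by discs $B^i=B(x_i,s_i)$ with $s_i\asymp d_i:=\rho(x_i)$. We require that the doubled discs $2B^i$ have bounded overlap, and that $d_i/2\le\rho\le2d_i$ on $2B^i$. Let $(\chi_i)$ be an associated partition of unity, with $|\nabla^m\chi_i|\lesssim d_i^{-m}$. There are $O(1/d)$ discs with $d\le d_i\le2d$.

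If $d_i>2\ell$, we rescale $2B^i$ to $B_2$. By \eqref{errors}, $\nu$ becomes an $(M_i,\eta_i,\omega_i)$-field with
\begin{equation}\label{Mi}
M_i=\frac C{d_i}\int_{2B^i}\Big(|g|^2+\frac{\pp^2}{\e^2}\Big),\qquad\eta_i=\Big(\frac\ell{d_i}\Big)^{3/4},\qquad\omega_i=Cd_ih^4 .
\end{equation}
Indeed, the rescaling multiplies $\beta,e_2,e_3$ by $s_i$. On $B_2$, the functions $s_i|g|/\sqrt\rho$ and $\pp/\rho$ have $L^2$ norms at most $cM_i^{1/2}$ and $c\,\eta_i^2M_i^{1/2}$, where $c$ is small if $C$ is large. H\"older's inequality then gives the bound on $e_2$ in $L^{4/3}$. Note that $\sum d_iM_i\lesssim\mathcal E$.

Let $\sigma>0$, and let $\eta_0$ be given by Proposition \ref{sign}. We choose $L>4$ so that $(2/L)^{3/4}\le\eta_0$. With $\chi_0$ as in the proof of Proposition \ref{upper}, we define $H$ by
\[
H''(s)=\frac1s\,\chi_0\Big(\frac s{L\ell}\Big),\qquad H(0)=H'(0)=0,
\]
and we set $\zeta=H(\rho)\ge0$. If $\chi_i\zeta\not\equiv0$, then $d_i\ge L\ell/2$, and so $\eta_i\le\eta_0$. After rescaling, $\chi_i\zeta$ has $C^3$ norm at most $Cd_i|\log\eta_i|$, with $C$ independent of $L$. The integral in Proposition \ref{sign} is scale invariant. Hence
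\begin{equation}\label{divdiv}
\int\nabla^2\zeta(\nu,\nu)\ge-C\sum_i\Big(\sigma d_iM_i+d_i|\log\eta_i|\big(\eta_i^{\gamma_0}+d_ih^4\big)\Big)\ge-C_1\sigma\mathcal E-C\rr,
\end{equation}
where $C_1$ does not depend on $\sigma$.

On the other hand, in $\Omega_\lambda$,
\[
\nabla^2\zeta(\nu,\nu)=H''(\rho)(\nu\cdot\nabla\rho)^2-\frac2\alpha H'(\rho)\big(1+(\Lambda-1)\nu_2^2\big).
\]
We have $H''(\rho)\le1_{\{\rho>\ell\}}/\rho$ and $H'(\rho)\ge\log(\rho/2L\ell)$, and $\log\rho$ is integrable on $\Omega_\lambda$. The sets $\Omega_\lambda$ and $\Omega$ differ by an area $O(h)$. Thus \eqref{divdiv} yields
\[
\frac18\int_{\{\rho>\ell\}}\frac{(\nu\cdot\nabla\rho)^2}\rho\ge\frac{\Le}{6\alpha}\Big(|\Omega|+(\Lambda-1)\int_\Omega\nu_2^2\Big)-C_1\sigma\mathcal E-C_\sigma\rr .
\]
We insert this in \eqref{H} and fix $\sigma$ small. The main terms cancel, and
\[
\frac c2\,\mathcal E+\frac{(\Lambda-1)\Le}{6\alpha}\int_\Omega\nu_2^2\le\mathcal X+C\rr .
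\]
Together with Proposition \ref{upper}, this proves the result.
\end{proof}

\subsection{Convergence of minimizers}
On a fixed small disc compactly contained in $\Omega$, the parameters \eqref{Mi} now satisfy $M\lesssim\rr$ and $\eta\asymp\sqrt\e$. Lemma \ref{entropy} therefore provides, on such a disc, a function $\hat q$ with
\begin{equation}\label{reg}
\|\nu^2-\hat q\|_2\to0,\qquad\|\nabla\hat q\|_2^2\lesssim\rr .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th1}]
The expansion \eqref{expansion} is the bound on $\mathcal X$. By \eqref{close} and \eqref{apriori}, $|u|^2\to\rho_0$ in $L^1(\Omega)$. The masses are equal, so the convergence holds in $L^1(\R^2)$.

Similarly $T-\rho_0\nu\otimes\nu\to0$ in $L^1(\Omega)$. As $\|\nabla f\|_2=\|Kf+w\|_2$, we have $\int\tr T\to1$, and this convergence too holds in $L^1(\R^2)$. Thus $\|\nu^\perp\cdot\nabla f\|_2=o(\kappa)$. Since $D=\gamma(\nu)\,\nu\cdot\nabla+\gamma(\nu^\perp)\,\nu^\perp\cdot\nabla$, we deduce with \eqref{close} and \eqref{high} that
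\begin{equation}\label{first}
\kappa^{-1}\p_ju+\nu_j\gamma(\nu)u\to0\quad\text{in }L^2(\R^2),\quad j=1,2 .
\end{equation}
The matrices $\nu_j\gamma(\nu)$ are affine functions of $\nu^2$. By \eqref{reg}, $\nu^2(\cdot+y/\kappa)-\nu^2\to0$ in $L^2(\Omega)$, uniformly for bounded $y$. We may thus freeze $\nu$ at $x$ and integrate \eqref{first} along the segment from $x$ to $x+y/\kappa$. This proves \eqref{local} with the profile
\[
e^{-s\gamma(\nu)}u=(u_1,u_2)\cos s+(-\bar\nu u_2,\nu u_1)\sin s,
\]
for every $\delta$, and in particular c).

If $\delta>0$, then $\kappa^{-1}\im(\bar u_1\nabla u_1)\to0$ in $L^2$ by \eqref{apriori}. In view of \eqref{first}, $\im(\bar\nu\bar u_1u_2)\to0$ in measure on $\Omega$. So the distance from $(u_1,\bar\nu u_2)$ to the set of vectors $\sqrt{\rho_0}\,e^{i\phi}(\cos\psi,\sin\psi)$ tends to zero in measure. It also tends to zero in $L^2$, because $|u|^2$ converges in $L^1$. The matrix $e^{-s\gamma(\nu)}$ shifts $\psi$ by $s$, and a) follows.

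If $\delta<0$, then $|u_1|^2-|u_2|^2\to0$ in $L^1$ by \eqref{apriori}, and the same holds for the translates of $u$. For the vector $e^{-s\gamma(\nu)}u$, this difference equals
\[
(|u_1|^2-|u_2|^2)\cos2s-2\re(\bar\nu\bar u_1u_2)\sin2s .
\]
We take $y=(1,0)$ and $y=(0,1)$, and note that $\max_j|\sin2\nu_j|\ge\sin2$. We find $\re(\bar\nu\bar u_1u_2)\to0$ in $L^1$. Thus $u$ is close in $L^2$ to $\sqrt{\rho_0/2}\,e^{i\phi}(1,\pm i\nu)$. Choosing the sign of $\nu(x)$ gives b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The estimate is part of Proposition \ref{lower}. With \eqref{first}, it gives $\|\p_2u\|_2=o(\kappa)$. Since also $\|(D-\kappa)u\|_2=o(\kappa)$, the rescaled momentum distribution concentrates on $(\pm1,0)$. If $\delta>0$, then \eqref{first} and a) show that $\kappa^{-1}\int\im\langle\p_1u,u\rangle\to0$. The two weights are therefore equal in the limit.
\end{proof}

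\begin{proof}[Proof of Theorem \ref{th3}]
Here $\rr\le2$. By \eqref{reg}, a subsequence of $\nu^2$ converges in $L^2(\Omega)$ to a map in $H^1_{\rm loc}(\Omega;\mathbb S^1)$. By lifting, this map is $\nu_0^2$ for some $\nu_0\in H^1_{\rm loc}(\Omega;\mathbb S^1)$. Since $\mathcal E$ is bounded, the terms $e_1,e_2,e_3$ in \eqref{errors} tend to zero in $L^1_{\rm loc}(\Omega)$, and $\sqrt\rho\,\beta$ is bounded in $L^2$. The relation $(\mathrm{Id}-\nu\otimes\nu)\beta\nu=0$ passes to the weak limit. Hence
\[
\dv(\nu_0\otimes\nu_0)=\beta_0\nu_0,\qquad\int_\Omega\rho_0\beta_0^2<\infty .
\]
The left side equals $(\dv\nu_0)\nu_0+(\curl\nu_0)\nu_0^\perp$. Thus $\nu_0=\nabla\varphi_0$ and $\beta_0=\Delta\varphi_0$.

By \cite{Ig}, a divergence free unit vector field of class $W^{1,1}_{\rm loc}$ is locally Lipschitz outside a locally finite set of points $a$, near which it equals $\pm(x-a)^\perp/|x-a|$. Such singularities are not in $H^1$. Applying this to $\nu_0^\perp$, we get $\varphi_0\in C^{1,1}_{\rm loc}$.

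Suppose that one of the two invariances holds along a sequence of minimizers, with angles $\vartheta\notin\pi\mathbb Z$. The closed group generated by $e^{i\vartheta}$ contains a rotation with angle in $[\pi/3,2\pi/3]$. We may assume that these rotations converge to some $\mathcal R_0$.

In the first case, the tensor $\kappa^{-2}\re\langle\p_ju,\p_ku\rangle$ is equivariant under the group, and it converges in $L^1$ to $\rho_0\nu_0\otimes\nu_0$. In the second case, $|u_1(x+y/\kappa)|^2$ is close to $\rho_0\cos^2(\nu\cdot y+\psi)$ in $L^1(\Omega\times B_1)$, and this function of $y$ determines $\nu\otimes\nu$ continuously. In both cases we obtain $\nu_0(\mathcal R_0x)=\pm\mathcal R_0\nu_0(x)$ in $\Omega$. Since $\nu_0$ is continuous, this is impossible at $x=0$.
\end{proof}

\end{document}
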